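\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{assertion}{Assertion}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\R^d}\newcommand{\Zd}{\Z^d}
\newcommand{\E}{\mathbb E}\renewcommand{\P}{\mathbb P}
\renewcommand{\a}{\mathbf a}\newcommand{\s}{\mathbf s}\renewcommand{\k}{\mathbf k}
\newcommand{\g}{\mathbf g}\newcommand{\q}{\mathbf q}\newcommand{\m}{\mathbf m}
\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}
\newcommand{\bR}{\mathbf R}\newcommand{\bT}{\mathbf T}
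\newcommand{\ahom}{\bar\a}\newcommand{\shom}{\bar\s}\newcommand{\khom}{\bar\k}
\newcommand{\Ahom}{\overline\bA}\newcommand{\Id}{\mathrm I}
\newcommand{\A}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}\newcommand{\cN}{\mathcal N}
\newcommand{\X}{\mathcal X}\renewcommand{\S}{\mathcal S}
\newcommand{\cu}{\square}\newcommand{\ep}{\varepsilon}\newcommand{\indc}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{trace}

\title{Compensated compactness and a short proof of\\ homogenization in high contrast}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Armstrong and Kuusi that a random elliptic equation with ellipticity ratio~$\Pi$ homogenizes, at an algebraic rate, beyond the length scale~$\exp(C\log^2(1+\Pi))$. The coefficients may be nonsymmetric, anisotropic and degenerate, and need only satisfy concentration for sums. The new ingredient is a deterministic consequence of the div--curl lemma, by which the coarse-grained contrast decreases from one scale to a later one like the iterates of~$t\mapsto\frac12(t+t^{-1})$. This single recursion treats both high and small contrast, and it takes place in Euclidean cubes.
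\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The homogenization length in high contrast}

Let~$\a$ be a~$\Zd$--stationary random matrix field on~$\Rd$, $d\geq2$, and consider the equation
\begin{equation}\label{e.pde}
-\nabla\cdot\a\nabla u=0\,.
\end{equation}
If~$\a$ is elliptic and decorrelates, then on large scales it may be replaced by a constant matrix~$\ahom$. We are interested in how large these scales must be when the contrast is high. The basic case is
\begin{equation}\label{e.UE}
\lambda|e|^2\leq e\cdot\a(x)e\quad\text{and}\quad\Lambda^{-1}|e|^2\leq e\cdot\a^{-1}(x)e\,,\qquad\forall x,e\in\Rd\,.
\end{equation}
The quantitative theory of~\cite{GO,AS,AM,GNO,AKM} regards~$\Lambda/\lambda$ as fixed, and gives a length which is exponential in a power of it. Armstrong and Kuusi~\cite{AK} obtained the much smaller length in the theorem below. We write~$\shom$ and~$\khom$ for the symmetric and antisymmetric parts of~$\ahom$, and set
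\[
\q\coloneqq|\shom^{-1}|^{1/2}\shom^{1/2}\qquad\text{and}\qquad E_r\coloneqq\q B_r\,.
\]

\begin{theoremA}[Uniformly elliptic fields]\label{t.A}
Let~$\a$ be~$\Zd$--stationary, have unit range of dependence and satisfy~\eqref{e.UE} with~$\lambda\leq1\leq\Lambda$. For every~$\delta>0$ there are~$C(\delta,d)<\infty$ and a random variable~$\X$ with
\[
\P\bigl[\X\geq t\exp\bigl(C\log^2(1+\Lambda/\lambda)\bigr)\bigr]\leq\exp(-t^d)\,,\qquad\forall t\geq1\,,
\]
for which the following hold.
\begin{itemize}
\item\underline{Dirichlet problem}. If~$r\geq\X$, $f\in L^2(E_r)$, $g\in H^1(E_r)$, and~$u,\bar u\in g+H^1_0(E_r)$ solve~$-\nabla\cdot\a\nabla u=f=-\nabla\cdot\ahom\nabla\bar u$, then
\[
\|u-\bar u\|_{L^2(E_r)}\leq\delta\bigl(r\|\nabla g\|_{L^2(E_r)}+r^2\|f\|_{L^2(E_r)}\bigr)\,.
\]
\item\underline{Lipschitz estimate}. If~$\X\leq r\leq R$ and~$u\in H^1(E_R)$ solves~\eqref{e.pde}, then
\[
\fint_{E_r}\nabla u\cdot\a\nabla u\leq C\fint_{E_R}\nabla u\cdot\a\nabla u\,.
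\]
\end{itemize}
\end{theoremA}

The purpose of this paper is to give a short proof of this result and of the main theorem of~\cite{AK}, Theorem~\ref{t.B} below, from which it derives.

The original proof finds, by pigeonholing, a range of scales on which the mean coarse-grained matrix is nearly constant. On that range it estimates variances, additivity defects and weak norms of optimizers, in parallelepipeds adapted to the current matrix. The hypotheses are then renormalized and the procedure is repeated. Once the contrast is small, a second iteration produces the algebraic rate. The survey~\cite{AKs} streamlines the argument for symmetric, isotropic fields with finite range of dependence. For finite range of dependence, Armstrong, Kuusi and Loher~\cite{AKL} recently improved the length to a power of~$\Lambda/\lambda$. They refine the selection of scales and geometries, and then use the small-contrast iteration and the deterministic theory of~\cite{AK}.

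We do not recover that polynomial bound. On the other hand, our proof needs none of the steps just listed, and it uses no result from these papers.

\subsection{Assumptions and statement of the main result}

We work in the framework of~\cite{AK}. A coefficient field~$\a$ has a positive definite symmetric part~$\s$ and an antisymmetric part~$\k$, with
\begin{equation}\label{e.qual}
\s\,,\ \s^{-1}\,,\ \k^t\s^{-1}\k\in L^1_{\rm loc}(\Rd)\,.
\end{equation}
Its \emph{double} is the first of the matrices
\begin{equation}\label{e.double}
\bA(x)\coloneqq\begin{pmatrix}\s+\k^t\s^{-1}\k&-\k^t\s^{-1}\\-\s^{-1}\k&\s^{-1}\end{pmatrix}(x)\,,\qquad
\bR\coloneqq\begin{pmatrix}0&\Id\\\Id&0\end{pmatrix}.
\end{equation}
Let~$U$ be a bounded Lipschitz domain. The space~$H^1_\s(U)$ is the completion of the smooth functions under~$\|u\|_{L^1(U)}+\|\s^{1/2}\nabla u\|_{L^2(U)}$. The closure of~$C_c^\infty(U)$ in it is~$H^1_{\s,0}(U)$, with dual~$H^{-1}_\s(U)$. Adding~$\|\nabla\cdot\k\nabla u\|_{H^{-1}_\s(U)}$ to the norm defines~$H^1_\a(U)$ and~$H^1_{\a,0}(U)$ in the same way. We let~$\A(U)=\A(U;\a)$ be the space of distributional solutions of~\eqref{e.pde} in~$H^1_\s(U)$. As in~\cite[Sections 2.1 and 2.3]{AK}, the equation is taken to be well posed, in the sense that for every such~$U$,
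\begin{equation}\tag{W}\label{e.W}
\A(U;\a)\cup\A(U;\a^t)\subseteq H^1_\a(U)\,,\quad\text{and $\A(U;\a)$ meets $g+H^1_{\a,0}(U)$ for all Lipschitz $g$.}
\end{equation}
This is purely qualitative. By the Lax--Milgram lemma it holds whenever~$\s^{-1/2}\k\s^{-1/2}$ is locally bounded, hence for all symmetric fields and all locally uniformly elliptic ones.

The \emph{coarse-grained matrix}~$\bA(U)=\bA(U;\a)\in\R^{2d\times2d}_{\rm sym}$ is defined by
\begin{equation}\label{e.J}
\frac12\binom{-p}{q}\cdot\bA(U)\binom{-p}{q}-p\cdot q
=\sup_{u\in\A(U)}\fint_U\Bigl(-\frac12\nabla u\cdot\s\nabla u-p\cdot\a\nabla u+q\cdot\nabla u\Bigr)\,.
\end{equation}
Its diagonal blocks are denoted by~$\mathbf b(U)$ and~$\s_*^{-1}(U)$. It is measurable with respect to the~$\sigma$-field~$\mathcal F(U)$ generated by~$\a|_U$. We write~$\cu_n\coloneqq(-\frac123^n,\frac123^n)^d$. A \emph{triadic cube} is a set~$Q=z+\cu_n$ with~$n\in\Z$ and~$z\in3^n\Zd$, and its side is~$\ell(Q)\coloneqq3^n$. For a random variable~$X$, we let~$|\mathrm D_UX|$ be the upper limit, as~$t\to0$, of~$(2t)^{-1}$ times the oscillation of~$X$ over the fields whose doubles lie between~$(1-t\indc_U)\bA$ and~$(1+t\indc_U)\bA$.

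The assumptions involve nondecreasing functions~$\Psi,\Psi_\S:\R_+\to[1,\infty)$ and constants~$K_\Psi\geq3$ and~$K_{\Psi_\S}>1$ such that
\begin{equation}\label{e.growth}
t\Psi(t)\leq\Psi(K_\Psi t)\quad\text{and}\quad t\Psi_\S(t)\leq\Psi_\S(K_{\Psi_\S}t)\,,\qquad\forall t\geq1\,.
\end{equation}
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1}\emph{Stationarity.} The law of~$\a$ is invariant under~$\Zd$--translations.
\item\label{P2}\emph{Coarse-grained ellipticity.} There are~$0<\lambda_0\leq\Lambda_0$, $\gamma\in[0,1)$ and a random variable~$\S\geq0$ with~$\P[\S>t]\leq1/\Psi_\S(t)$ for all~$t>0$, such that, if~$3^m\geq\S$ and~$Q\subseteq\cu_m$ is triadic, then
\[
\max\bigl\{\Lambda_0^{-1}|\mathbf b(Q)|\,,\ \lambda_0|\s_*^{-1}(Q)|\bigr\}\leq\bigl(3^m/\ell(Q)\bigr)^\gamma\,.
\]
\item\label{P3}\emph{Concentration for sums.} There are~$\beta\in[0,1)$ and~$\nu\in(0,\frac d2]$ with the following property. Let~$m,n\in\N$ with~$\beta m<n<m$. For~$z\in3^n\Zd\cap\cu_m$, let~$X_z$ be centered and~$\mathcal F(z+\cu_n)$--measurable, with~$|X_z|\leq1$ and~$|\mathrm D_{z+\cu_n}X_z|\leq1$. Then
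\[
\P\Bigl[\,\Bigl|3^{-d(m-n)}\sum_zX_z\Bigr|\geq t3^{-\nu(m-n)}\Bigr]\leq\frac1{\Psi(t)}\,,\qquad\forall t\geq1\,.
\]
\end{enumerate}

\begin{theoremA}[Coarse-grained elliptic fields]\label{t.B}
Assume~\ref{P1}, \ref{P2} and~\ref{P3} with~$\nu>\gamma$, and put~$\Pi\coloneqq\Lambda_0/\lambda_0$ and~$\mu\coloneqq(\nu-\gamma)(1-\beta)$. There are~$C<\infty$ and~$\kappa>0$ depending only on~$(d,\gamma,\beta,\nu)$, a matrix~$\ahom$ with~$\shom>0$, and a random variable~$\X$ for which the following hold, with
\begin{equation}\label{e.L}
L\coloneqq\exp\bigl(C\log(1+\Pi K_\Psi K_{\Psi_\S})\log(1+\Pi)\bigr)\,K_\Psi^{C\log\log K_\Psi}\,.
\end{equation}
\begin{itemize}
\item\underline{Homogenization length}. For every~$t\geq1$,
\begin{equation}\label{e.tail}
\P[\X\geq Lt]\leq\frac1{\Psi(t^\mu)}+\frac1{\Psi_\S(Lt)}\,.
\end{equation}
\item\underline{Dirichlet problem}. Let~$s\in(\frac\gamma2,\frac12)$, let~$U\subseteq E_1$ be a Lipschitz domain, $g\in W^{1,\infty}(U)\cap H^{1+s}(U)$, $\ep^{-1}\geq\X$ and~$\a^\ep\coloneqq\a(\cdot/\ep)$. The unique solutions~$u\in g+H^1_{\a^\ep,0}(U)$ and~$\bar u\in g+H^1_0(U)$ of~$\nabla\cdot\a^\ep\nabla u=0=\nabla\cdot\ahom\nabla\bar u$ satisfy
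\begin{multline}\label{e.dir}
\|\shom^{1/2}(\nabla u-\nabla\bar u)\|_{H^{-s}(U)}+\|\shom^{-1/2}(\a^\ep\nabla u-\ahom\nabla\bar u)\|_{H^{-s}(U)}\\
\leq C_0(\ep\X)^{\kappa(2s-\gamma)}\|\shom^{1/2}\nabla g\|_{H^s(U)}\,,
\end{multline}
where~$C_0$ depends only on~$(s,\gamma,d)$ and the Lipschitz character of~$\q^{-1}U$.
\item\underline{Correctors}. There are~$\Zd$--stationary gradient fields~$\nabla\phi_e$, linear in~$e\in\Rd$, such that~$\nabla\cdot\a(e+\nabla\phi_e)=0$ in~$\Rd$ and, for every~$r\geq\X$,
\begin{equation}\label{e.corr}
\|\shom^{1/2}\nabla\phi_e\|_{\underline H^{-1}(E_r)}+\|\shom^{-1/2}(\a(e+\nabla\phi_e)-\ahom e)\|_{\underline H^{-1}(E_r)}\leq C|\shom^{1/2}e|\Bigl(\frac r\X\Bigr)^{-\kappa}.
\end{equation}
For each~$\theta\in(0,1)$, the solutions~$v\in H^1_{\s,\rm loc}(\Rd)$ of~\eqref{e.pde} with~$\|v\|_{\underline L^2(B_r)}=o(r^{1+\theta})$ as~$r\to\infty$ are exactly the functions~$e\cdot x+\phi_e(x)+c$.
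\item\underline{Large-scale regularity}. If~$R\geq\X$ and~$u\in\A(E_R)$, then there is~$e\in\Rd$ such that, for every~$r\in[\X,R]$,
\begin{equation}\label{e.reg}
\|\s^{1/2}\nabla u\|_{\underline L^2(E_r)}+\frac Rr\|\s^{1/2}(\nabla u-e-\nabla\phi_e)\|_{\underline L^2(E_r)}\leq C\|\s^{1/2}\nabla u\|_{\underline L^2(E_R)}\,.
\end{equation}
\end{itemize}
\end{theoremA}

The estimate~\eqref{e.reg} is slightly stronger than the one in~\cite[Theorem B]{AK}, which has~$(R/r)^\theta$ with~$\theta<1$. We have also made three corrections to that statement. None of them affects Theorem~\ref{t.A}, and Appendix~\ref{s.examples} shows that the statement is false if any one of them is dropped.
\begin{enumerate}[label=(\roman*)]
\item The last factor in~\eqref{e.L} is absent from~\cite{AK}. It does not involve the ellipticity, so it is a constant for any given mixing condition. It can be absorbed into the first factor when~$\Pi\geq\log K_\Psi$.
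\item In~\cite{AK}, the estimate~\eqref{e.dir} is stated for all~$s\in(0,\frac12)$ with a single exponent. The proof given there is for~$s>\frac\gamma2$, with an exponent depending on~$s$. On the range~$s\geq\frac14(1+\gamma)$ adopted in~\cite{AKL}, our exponent is bounded below independently of~$s$.
\item In~\cite{AK}, the property~\eqref{e.W} is treated as a consequence of~\eqref{e.qual}, whereas it has to be assumed. The later papers~\cite{Lau,AKL} also strengthen~\eqref{e.qual}.
\end{enumerate}

\subsection{Overview of the proof}

Every coarse-grained matrix dominates~$\pm\bR$. A matrix~$\bB\geq\pm\bR$ can be diagonalized together with~$\bR$, with diagonal entries~$t_1,\dots,t_{2d}\geq1$, and it is the double of a constant coefficient exactly when these all equal one. We therefore measure the remaining contrast at scale~$3^n$ by~$D_n\coloneqq\log\det\E[\bA(\cu_n)]$. The argument consists of three assertions, which we first state informally.

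\begin{assertion}\label{as.1}
With high probability, the bound~$\bA(Q)\leq\E[\bA(\cu_n)]$ holds up to a small error, simultaneously for many cubes~$Q$ much larger than~$\cu_n$.
\end{assertion}

This is Lemma~\ref{l.conc}. It follows from subadditivity and~\ref{P3}, as in~\cite[Section 2]{AK}.

\begin{assertion}\label{as.2}
Suppose a cube is tiled by much smaller cubes, each of which satisfies~$\bA(Q)\leq\bB$, and let~$t=\max_it_i$. Then, in the basis that diagonalizes~$\bB$, the~$j$th diagonal entry of the matrix of the large cube is at most~$(1+tt_j)/(t+t_j)$, up to a small error.
\end{assertion}

This is Proposition~\ref{p.contract}, the new step. A number~$a\in[t^{-1},t]$ satisfies~$\frac12(a+a^{-1})\leq\frac12(t+t^{-1})$: one point cannot be both a good conductor and a good insulator. A small cube can be both, depending on the boundary condition, so the matrices~$\bA(Q)$ obey no such inequality. In a large cube the inequality is restored, because the div--curl lemma forces the local averages of the gradient and the flux to account for all of the energy.

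The conclusion of Assertion~\ref{as.2} is linear in the random matrix, so we may take its expectation and apply Hadamard's inequality. In~$C\log(1+\Pi)$ scales, $D_n$ then decreases by a constant if it is large, and is squared if it is small. The first alternative gives the squared logarithm and the second gives the algebraic rate. Anisotropy enters only through error terms that are a negative power of the scale separation, which is why the cubes need not be adapted.

\begin{assertion}
Closeness of the coarse-grained matrices to the double of~$\ahom$ implies the estimates on solutions.
\end{assertion}

This is the subject of Section~\ref{s.pde}. We bound the energy of the Dirichlet solution by testing the equation once, which replaces the finite element constructions of~\cite[Section 5.1]{AK}. Both regularity estimates come from one telescoping sum.

Several ingredients are adaptations of known arguments. The coarse-grained matrices and Lemma~\ref{l.var} go back to~\cite{AS,AM,AKb}. Lemma~\ref{l.weak} is a multiscale Poincar\'e inequality of the kind used in~\cite{AKM,AK}. The determinant as a measure of progress, the use of the Jerison--Kenig estimate, the comparison of geometries and the construction of the correctors are taken from~\cite{AK}. Lemma~\ref{l.divcurl} quantifies the Fourier proof of the div--curl lemma of Murat and Tartar~\cite{Mu,T1}. Combining it with an energy bound is the idea of the translation method of Tartar and of Lurie and Cherkaev~\cite{T2,LC}; see~\cite{Mi}. Large-scale regularity originates in~\cite{AL,AS,GNO}, and our telescoping sum is modeled on Wang's proof of the Schauder estimates~\cite{Wa}.

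\subsection{Notation and two quoted results}

We write~$(f)_U\coloneqq\fint_Uf$ and~$\|f\|_{\underline L^2(U)}^2\coloneqq\fint_U|f|^2$. The function~$[f]_k$ is obtained by averaging~$f$ over each triadic cube of side~$3^{-k}$. Matrices carry the spectral norm, and in a matrix inequality a scalar stands for that multiple of the identity. We let~$\rho_\tau$ be a standard mollifier supported in~$B_\tau$. We set~$\|f\|^2_{H^s(U)}\coloneqq\|f\|^2_{L^2(U)}+[f]^2_{H^s(U)}$, with the Gagliardo seminorm, and~$H^{-s}(U)$ is the dual of~$H^s_0(U)$. The norm in~\eqref{e.corr} is the scale-invariant one:
\begin{equation}\label{e.Hminus}
\|F\|_{\underline H^{-1}(E_r)}\coloneqq\sup\Bigl\{\fint_{E_r}F\cdot f\,:\,f\in C_c^\infty(E_r;\Rd)\,,\ r\|\nabla f\|_{\underline L^2(E_r)}\leq1\Bigr\}\,.
\end{equation}

Apart from textbook material, the proof quotes two facts about a bounded Lipschitz domain~$U$ and an exponent~$s\in(0,\frac12)$. Their constants depend only on~$s$, $d$ and the Lipschitz character of~$U$. The first is the fractional Hardy inequality~\cite[Section 1.4.4]{Gr},
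\begin{equation}\label{e.hardy}
\int_U|f|^2\dist(\cdot,\partial U)^{-2s}\leq C\|f\|_{H^s(U)}^2\,.
\end{equation}
The second is that~$\Delta:H_0^{1-s}(U)\to H^{-1-s}(U)$ is an isomorphism~\cite[Theorem 0.5]{JK}. Thus, for~$F\in H^{-s}(U;\Rd)$, the equation~$-\Delta v=\nabla\cdot F$ has a unique solution~$v\in H_0^{1-s}(U)$, and
\begin{equation}\label{e.JK}
\|v\|_{H^{1-s}(U)}+\|\nabla v\|_{H^{-s}(U)}\leq C\|F\|_{H^{-s}(U)}\,.
\end{equation}

\section{Coarse-graining and compensated compactness}\label{s.det}

This section is deterministic. Constants depend only on~$d$, the exponents in the statements and the Lipschitz character of the domain.

\subsection{Basic properties of the coarse-grained matrices}

For~$X=(e,\g)\in\R^{2d}$ we have~$X\cdot\bA X=e\cdot\s e+(\g-\k e)\cdot\s^{-1}(\g-\k e)$ and~$X\cdot\bR X=2e\cdot\g$. Moreover,
\begin{equation}\label{e.eigen}
\bA X=\bR X\iff\g=\a e\,,\qquad\bA X=-\bR X\iff\g=-\a^te\,.
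\end{equation}
These two subspaces span~$\R^{2d}$, so~$\cJ\coloneqq\bR\bA$ is an involution.

Consider the Hilbert space of fields~$X:U\to\R^{2d}$ with inner product~$\langle X,Y\rangle\coloneqq\fint_UX\cdot\bA Y$ and norm~$\|X\|_U$. By~\eqref{e.qual}, it contains~$L^\infty$ and embeds in~$L^1$. On this space~$\cJ$ is a self-adjoint isometry, and~$\langle X,\cJ Y\rangle=\fint_UX\cdot\bR Y$. We define the subspaces
\[
\cC(U)\coloneqq\bigl\{(\nabla u,\g):u\in H^1_\s(U),\ \nabla\cdot\g=0\bigr\}\,,\qquad
\cV_\pm(U)\coloneqq\bigl\{X\in\cC(U):\cJ X=\pm X\bigr\}\,.
\]
They are closed, since the Poincar\'e inequality in~$W^{1,1}$ shows that~$\s^{1/2}\nabla H^1_\s(U)$ is closed in~$L^2$. By~\eqref{e.eigen}, $\cV_+$ consists of the pairs~$(\nabla u,\a\nabla u)$ with~$u\in\A(U;\a)$, and~$\cV_-$ of the pairs~$(\nabla u,-\a^t\nabla u)$ with~$u\in\A(U;\a^t)$. On~$\cV_\pm$ we have, pointwise,
\[
X\cdot\bA X=\pm X\cdot\bR X=2\nabla u\cdot\s\nabla u\,.
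\]
Each~$v\in H^1_\a(U)$ has a \emph{lift}~$(\nabla v,\k\nabla v-\s\nabla v')\in\cC(U)$, where~$v'\in H^1_{\s,0}(U)$ solves~$\nabla\cdot\s\nabla v'=\nabla\cdot\k\nabla v$. The lift depends linearly and continuously on~$v$.

\begin{lemma}\label{l.var}
For every~$P\in\R^{2d}$,
\begin{align}
P\cdot\bA(U)P&=\sup_{X\in\cC(U)}\bigl(2P\cdot\bR(X)_U-\|X\|_U^2\bigr)\,,\label{e.var}\\
\tfrac12P\cdot(\bA(U)\pm\bR)P&=\sup_{X\in\cV_\pm(U)}\bigl(2P\cdot\bR(X)_U-\|X\|_U^2\bigr)\,.\label{e.varpm}
\end{align}
\end{lemma}

\begin{proof}
Let~$\cC_0\coloneqq\cJ(\cC^\perp)$, the set of~$Y$ with~$\int_UY\cdot\bR X=0$ for all~$X\in\cC$. Testing with~$X=(\nabla\varphi,0)$, $\varphi\in C_c^\infty(U)$, shows that the second component of such a~$Y$ is divergence-free. Testing with~$X=(0,\g)$, where~$\s^{-1/2}\g\in L^2$ and~$\g$ annihilates~$\nabla H^1_\s(U)$, shows that the first component lies in~$\nabla H^1_\s(U)$. Hence~$\cC_0\subseteq\cC$. The orthogonal complement of~$\cC_0$ in~$\cC$ is~$\cC\cap\cJ\cC=\cV_+\oplus\cV_-$.

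Decompose the constant field~$P\in\cC$ accordingly, as~$P_0+P_++P_-$. Then
\[
P\cdot\bR(X)_U=\langle\cJ P,X\rangle=\langle P_+-P_-,X\rangle\,,\qquad\forall X\in\cC\,.
\]
The suprema in~\eqref{e.var} and~\eqref{e.varpm} are therefore~$\|P_+\|_U^2+\|P_-\|_U^2$ and~$\|P_\pm\|_U^2$. The choice~$X=P$ gives~$P\cdot\bR P=\|P_+\|_U^2-\|P_-\|_U^2$. Now~\eqref{e.varpm} with the plus sign is the definition~\eqref{e.J}, with~$u$ replaced by~$2u$, and the other two identities follow.
\end{proof}

We record three consequences. First,
\begin{equation}\label{e.basic}
\pm\bR\leq\bA(U)\leq(\bA)_U\qquad\text{and}\qquad|(X)_U|^2\leq|\bA(U)|\,\|X\|_U^2\,,\quad\forall X\in\cC(U)\,.
\end{equation}
Second, restricting~$X$ in~\eqref{e.var} gives \emph{subadditivity}: $|U|\bA(U)\leq\sum_i|U_i|\bA(U_i)$ for every countable partition of~$U$, up to a null set, into Lipschitz domains. Third, a perturbation of~$\bA(\cdot)$ within the factors~$1\pm t$ preserves~$\cC(U)$, and so changes~$\bA(U)$ within the factors~$(1\pm t)^{-1}$. Hence each entry of~$\bA(U)$ satisfies
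\begin{equation}\label{e.malliavin}
|\mathrm D_U\bA_{ij}(U)|\leq|\bA(U)|\,.
\end{equation}

We also need some linear algebra. A symmetric matrix~$\bB\geq\pm\bR$ is positive definite, because a vector annihilated by both of the nonnegative matrices~$\bB\pm\bR$ is annihilated by~$\bR$. So there is a basis~$P_1,\dots,P_{2d}$ with
\begin{equation}\label{e.basis}
P_i\cdot\bR P_j=\sigma_i\delta_{ij}\,,\qquad P_i\cdot\bB P_j=t_i\delta_{ij}\,,\qquad\sigma_i=\pm1\,,\quad t_i\geq1\,.
\end{equation}
This basis has determinant~$\pm1$, and~$\bB P_i=\sigma_it_i\bR P_i$. It follows that~$\bR P_i\cdot\bB^{-1}\bR P_j=t_i^{-1}\delta_{ij}$, and
\begin{equation}\label{e.linalg}
\det\bB=\prod_it_i\geq1\,,\qquad\bB^{-1}\leq\bR\bB\bR\,,\qquad|P_i|^2\leq|\bB|\,.
\end{equation}

\subsection{Weak norms and the div--curl lemma}

\begin{lemma}\label{l.weak}
Let~$U\subseteq(-1,1)^d$ be a Lipschitz domain and~$0\leq p<2s<1$. Suppose that~$F,w\in L^1(U)$ satisfy~$|(F)_Q|^2\leq\ell(Q)^{-p}(w)_Q$ for every triadic~$Q\subseteq U$. Then, for each such~$Q$ and each bounded~$f\in H^s(U)$,
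\begin{equation}\label{e.weak}
\Bigl|\int_Q(f-(f)_Q)F\Bigr|\leq C[f]_{H^s(Q)}\|w\|_{L^1(Q)}^{1/2}
\quad\text{and}\quad
\Bigl|\int_UfF\Bigr|\leq C\|f\|_{H^s(U)}\|w\|_{L^1(U)}^{1/2}\,.
\end{equation}
\end{lemma}

\begin{proof}
Let~$\ell(Q)=3^{-n}$, so that~$n\geq0$. Since~$[f]_k\to f$ boundedly and almost everywhere,
\[
\int_Q(f-(f)_Q)F=\sum_{k\geq n}\int_Q(f-[f]_k)[F]_{k+1}\,.
\]
By hypothesis, $\|[F]_k\|_{L^2(Q)}^2\leq3^{pk}\|w\|_{L^1(Q)}$. By Jensen's inequality,
\[
\sum_{k\geq n}3^{2sk}\|f-[f]_k\|_{L^2(Q)}^2\leq\sum_{k\geq n}3^{(d+2s)k}\int_Q\int_Q|f(x)-f(y)|^2\indc_{\{|x-y|\leq\sqrt d\,3^{-k}\}}\leq C[f]_{H^s(Q)}^2\,.
\]
As~$p<2s$, the Cauchy--Schwarz inequality gives the first estimate. For the second, partition~$U$ into maximal triadic cubes. On each of them~$\dist(\cdot,\partial U)\leq C\ell(Q)$, and~$|(f)_Q\int_QF|\leq\ell(Q)^{-s}\|f\|_{L^2(Q)}\|w\|_{L^1(Q)}^{1/2}$. Add this to the first estimate, sum over the cubes, and use~\eqref{e.hardy}.
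\end{proof}

\begin{lemma}[Quantitative div--curl lemma]\label{l.divcurl}
Let~$U\subseteq(-1,1)^d$ be a Lipschitz domain and~$p\in[0,1)$, and suppose that~$\bA(Q)\leq M\ell(Q)^{-p}$ for every triadic~$Q\subseteq U$. Let~$X\in\cV_\pm(U)$, $\chi\in C_c^\infty(U)$, $\tau\in(0,1]$ and~$Y\coloneqq\rho_\tau*(\chi X)$. Then
\[
\Bigl|\int_U\chi^2X\cdot\bR X-\int_{\Rd}Y\cdot\bR Y\Bigr|\leq CM\tau^{(1-p)/2}\|\chi\|_{C^2}^2\|X\|_U^2\,.
\]
\end{lemma}

\begin{proof}
Write~$X=(\nabla u,\g)$. By~\eqref{e.W}, there are smooth~$u_j\to u$ in~$H^1_\a(U)$. Adding the lift of~$u_j-u$ to~$X$, we see that it suffices to prove the estimate for~$X\in\cC(U)$ with~$u$ smooth.

Then~$\mathbf e\coloneqq\chi\nabla u\in C_c^\infty$ and~$\mathbf j\coloneqq\chi\g\in L^1$. Parseval's identity bounds the left side by
\[
C\int_{\Rd}\min\{1,\tau|\xi|\}\,\bigl|\hat{\mathbf e}\cdot\overline{\hat{\mathbf j}}\bigr|\,d\xi\,.
\]
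We have~$\nabla\cdot\mathbf j=\nabla\chi\cdot\g$ and~$\nabla\wedge\mathbf e=\nabla\chi\wedge\nabla u$. Lagrange's identity~$|\xi|^2\,y\cdot z=(\xi\cdot y)(\xi\cdot z)+(\xi\wedge y)\cdot(\xi\wedge z)$ thus yields
\[
|\xi|\,\bigl|\hat{\mathbf e}\cdot\overline{\hat{\mathbf j}}\bigr|\leq C\bigl|\widehat{\chi X}\bigr|\,\bigl|\widehat{\nabla\chi\otimes X}\bigr|\,.
\]
Let~$s\coloneqq\frac14(1+p)$. Since~$\min\{\tau,|\xi|^{-1}\}\leq C\tau^{1-2s}(1+|\xi|)^{-2s}$, the integral is at most
\[
C\tau^{1-2s}\|\chi X\|_{H^{-s}(\Rd)}\|\nabla\chi\otimes X\|_{H^{-s}(\Rd)}\,.
\]
By~\eqref{e.basic}, Lemma~\ref{l.weak} applies to~$F=X$ with~$w=MX\cdot\bA X$. It bounds each of the two norms by~$CM^{1/2}\|\chi\|_{C^2}\|X\|_U$.
\end{proof}

\subsection{The contraction inequality}

\begin{proposition}\label{p.contract}
Let~$\gamma\in[0,1)$. There are~$\alpha(d,\gamma)\in(0,1)$ and~$C(d,\gamma)<\infty$ with the following property. Let~$\bB$ be symmetric with~$\pm\bR<\bB\leq M$, let~$P_i,\sigma_i,t_i$ be as in~\eqref{e.basis}, and put~$t\coloneqq\max_it_i$. Let~$h\in\N$, and suppose that every triadic~$Q\subseteq\cu_0$ satisfies
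\[
\bA(Q)\leq M\ell(Q)^{-\gamma}\,,\qquad\text{and also}\quad\bA(Q)\leq\bB\quad\text{if }\ell(Q)=3^{-h}\,.
\]
Then, for every~$j$,
\begin{equation}\label{e.contract}
P_j\cdot\bA(\cu_0)P_j\leq\frac{1+tt_j}{t+t_j}+CM^23^{-\alpha h}\,.
\end{equation}
\end{proposition}

\begin{proof}
We use the coordinates~$Z_i\coloneqq P_i\cdot\bR Z$ on~$\R^{2d}$, in which~$Z\cdot\bR Z=\sum_i\sigma_iZ_i^2$. All integrals are over~$\cu_0$. Put~$\sigma\coloneqq-\sigma_j$. By~\eqref{e.varpm},
\begin{equation}\label{e.goal}
P_j\cdot\bA(\cu_0)P_j=1+2\sup\Bigl\{\Bigl(\int X_j\Bigr)^2:X\in\cV_\sigma(\cu_0)\,,\ \|X\|_{\cu_0}=1\Bigr\}\,.
\end{equation}
Fix such an~$X$, and let~$w\coloneqq X\cdot\bA X=\sigma X\cdot\bR X$, so that~$\int w=1$. Set
\[
\tau\coloneqq3^{-h/(2d+4)}\qquad\text{and}\qquad\eta\coloneqq\tau^{(1-\gamma)/10}\geq\tau\,.
\]
Choose~$\chi\in C_c^\infty(\cu_0;[0,1])$ which vanishes within distance~$\eta$ of the boundary, equals one beyond distance~$2\eta$, and has~$|\nabla^k\chi|\leq C\eta^{-k}$ for~$k=1,2$. The locally averaged field
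\[
F\coloneqq\rho_\tau*(\chi[X]_h)
\]
vanishes outside~$\cu_0$. By~\eqref{e.basic}, $\|F\|_{L^2}\leq\|[X]_h\|_{L^2}\leq M^{1/2}$. We will bound the energy~$\mathcal E\coloneqq\int\chi^2[w]_h\leq1$ from below and from above in terms of
\[
a\coloneqq\sum_{i\,:\,\sigma_i=\sigma}\int F_i^2\qquad\text{and}\qquad b\coloneqq\int F_j^2\,.
\]

\emph{Step 1: the lower bound.} Let~$Q$ have side~$3^{-h}$. Apply~\eqref{e.varpm} in~$Q$ with~$P=\sum_ic_iP_i$, and use~$\bA(Q)\leq\bB$:
\[
2\sum_ic_i(X_i)_Q-(w)_Q\leq\frac12\sum_i(t_i+\sigma\sigma_i)c_i^2\,.
\]
Optimizing in the~$c_i$ gives~$\sum_i2(t_i+\sigma\sigma_i)^{-1}[X_i]_h^2\leq[w]_h$. We multiply by~$\chi^2$ and integrate. Since mollification does not increase~$L^2$ norms, we obtain
\begin{equation}\label{e.lower}
\frac{2a}{t+1}+\frac{2b}{t_j-1}\leq\mathcal E\,.
\end{equation}

\emph{Step 2: the upper bound.} We have~$|\mathcal E-\int\chi^2w|\leq C3^{-h}\eta^{-1}\leq C\eta$. With~$Y\coloneqq\rho_\tau*(\chi X)$, Lemma~\ref{l.divcurl} gives
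\[
\int\chi^2w\leq\sigma\int Y\cdot\bR Y+CM\tau^{(1-\gamma)/2}\eta^{-4}=\sigma\int Y\cdot\bR Y+CM\eta\,.
\]
To compare~$Y$ with~$F$, fix~$x$ and let~$f\coloneqq\chi\rho_\tau(x-\cdot)$, so that~$|\nabla f|\leq C\tau^{-d-1}$. Summing the first estimate in~\eqref{e.weak} over the cubes of side~$3^{-h}$, we find
\[
|Y(x)-F(x)|=\Bigl|\int(f-[f]_h)X\Bigr|\leq CM^{1/2}3^{-h/2}\tau^{-d-1}=CM^{1/2}\tau\,.
\]
Consequently,
\begin{equation}\label{e.upper}
\mathcal E\leq\sigma\int F\cdot\bR F+CM\eta\leq a-b+CM\eta\,.
\end{equation}

\emph{Step 3: the conclusion.} We eliminate~$a$ between~\eqref{e.lower} and~\eqref{e.upper}, and use~$\mathcal E\leq1$. The result is
\[
2b\leq\frac{(t-1)(t_j-1)}{t+t_j}+CM\eta=\frac{1+tt_j}{t+t_j}-1+CM\eta\,.
\]
Since~$|P_j|^2\leq M$, we have~$|\int F_j|\leq b^{1/2}\leq M$ and
\[
\Bigl|\int(X_j-F_j)\Bigr|=\Bigl|\int(1-\chi)[X_j]_h\Bigr|\leq CM\eta^{1/2}\,.
\]
Thus~$(\int X_j)^2\leq b+CM^2\eta^{1/2}$. In view of~\eqref{e.goal}, this proves~\eqref{e.contract} with~$3^{-\alpha h}=\eta^{1/2}$.
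\end{proof}

\section{Renormalization}\label{s.rg}

We now assume the hypotheses of Theorem~\ref{t.B}, and let constants depend on~$(d,\gamma,\beta,\nu)$. The theorem is unchanged if~$\a$ is multiplied by a positive constant, so we may suppose that~$\lambda_0\Lambda_0=1$. A nonnegative block matrix is at most twice its block diagonal part. With~$M\coloneqq2\Pi^{1/2}$, assumption~\ref{P2} therefore gives
\begin{equation}\label{e.crude}
3^m\geq\S\quad\implies\quad\bA(Q)\leq M\bigl(3^m/\ell(Q)\bigr)^\gamma\quad\text{for every triadic }Q\subseteq\cu_m\,.
\end{equation}

\begin{theorem}[Convergence of the coarse-grained matrices]\label{t.conv}
There are~$\kappa_1(d,\gamma,\beta,\nu)>0$ and a matrix~$\ahom$, with double~$\Ahom\leq2M$, such that the following holds if the constant in~\eqref{e.L} is large enough. There is a random integer~$\cN\geq0$ with~$\P[3^\cN>t]\leq1/\Psi(t^\mu)$ for all~$t\geq1$, such that, if~$3^m\geq\max\{\S,3^\cN L\}$ and~$h=\lfloor\kappa_1(m-\cN)\rfloor$, then
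\begin{equation}\label{e.conv}
\bA(Q)\leq\Ahom+2\cdot3^{-h}\quad\text{for every triadic $Q\subseteq\cu_m$ of side }3^{m-h}\,.
\end{equation}
\end{theorem}

\subsection{Concentration}

Iterating~\eqref{e.growth} gives~$\Psi(K_\Psi^jt)\geq K_\Psi^{j(j-1)/2}\Psi(t)$. Hence, for~$k\in\N$,
\begin{equation}\label{e.poly}
\Psi(xt)\geq x^k\Psi(t)\,,\qquad\forall t\geq1\,,\ x\geq K_\Psi^{2k+3}\,.
\end{equation}
The same is true of~$\Psi_\S$, and the case~$k=2$ shows that~$\E[\S]\leq2K_{\Psi_\S}^7$. Let~$n_0$ be the least integer with~$3^{n_0}\geq6K_{\Psi_\S}^7$. If~$\S>3^m$, then~\eqref{e.crude}, used at the first scale above~$\S$, gives~$\bA(\cu_m)\leq M3^{1-m}\S$. Therefore
\begin{equation}\label{e.bad}
\E\bigl[|\bA(\cu_m)|\indc_{\{\S>3^m\}}\bigr]\leq M3^{n_0-m}\,.
\end{equation}
For~$n\in\N$ we define
\[
\Ahom_n\coloneqq\E[\bA(\cu_n)]\qquad\text{and}\qquad D_n\coloneqq\log\det\Ahom_n\,.
\]
Both are nonincreasing, by subadditivity and~\ref{P1}. Since~$\Ahom_n\geq\pm\bR$, we obtain from~\eqref{e.linalg} and~\eqref{e.bad} that
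\begin{equation}\label{e.start}
(2M)^{-1}\leq\Ahom_n\leq2M\quad\text{and}\quad0\leq D_n\leq2d\log(2M)\,,\qquad\forall n\geq n_0\,.
\end{equation}
Finally, let~$h_0\coloneqq\lceil C_1\log(MK_\Psi)\rceil$, where the constant~$C_1$ is as large as the arguments below require.

\begin{lemma}\label{l.conc}
Let~$h,m,n\in\N$ and~$T\geq1$ satisfy
\[
h\geq h_0\,,\qquad\beta m<n\qquad\text{and}\qquad(\nu-\gamma)(m-n)\geq(d+3)h+\log_3T\,.
\]
Outside an event of probability at most~$3^{-h}/\Psi(T)$, the condition~$\S\leq3^m$ implies that~$\bA(Q)\leq\Ahom_n+3^{-h}$ for every triadic~$Q\subseteq\cu_m$ of side~$3^{m-h}$.
\end{lemma}

\begin{proof}
Let~$b\coloneqq M3^{\gamma(m-n)}$ and~$\varphi(x)\coloneqq\min\{1,(2-x)_+\}$. For~$z\in3^n\Zd$, put
\[
Z_z\coloneqq\varphi\bigl(b^{-1}|\bA(z+\cu_n)|\bigr)\bA(z+\cu_n)\,.
\]
Then~$\E[Z_z]\leq\Ahom_n$. By~\eqref{e.malliavin}, the entries of~$Z_z$ and their derivatives~$|\mathrm D_{z+\cu_n}\,\cdot\,|$ are bounded by~$Cb$.

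The hypotheses imply~$\beta(m-h)<n<m-h$. By stationarity, we may thus apply~\ref{P3} with~$t=3^hT$ to each entry of~$(Z_z-\E[Z_z])/(Cb)$, in each of the~$3^{dh}$ cubes~$Q$. By~\eqref{e.poly}, the exceptional events have total probability at most
\[
\frac{4d^23^{dh}}{\Psi(3^hT)}\leq\frac{3^{-h}}{\Psi(T)}\,.
\]
Outside them, the average of~$Z_z-\E[Z_z]$ over~$z\in Q$ has norm at most
\[
Cb\,3^hT\,3^{-\nu(m-h-n)}\leq CM3^{-2h}\leq3^{-h}\,.
\]
If~$\S\leq3^m$, then~$Z_z=\bA(z+\cu_n)$ for all~$z\in\cu_m$, by~\eqref{e.crude}. Subadditivity completes the proof.
\end{proof}

\subsection{One renormalization step}

Set~$k_0\coloneqq\lceil(d+3)/(\nu-\gamma)\rceil$, and let~$\alpha$ be the exponent in Proposition~\ref{p.contract}.

\begin{proposition}\label{p.step}
There is~$c(d)>0$ such that, if~$n\geq n_0$ and~$h_0\leq h\leq(1-\beta)n/k_0$, then
\begin{equation}\label{e.step}
D_{n+k_0h}\leq\min\bigl\{D_n-c\min\{D_n,1\}\,,\ 2dD_n^2\bigr\}+3^{-\alpha h/2}\,.
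\end{equation}
\end{proposition}

\begin{proof}
Let~$m\coloneqq n+k_0h$, and note that~$\beta m<n$. Let~$P_j,t_j,t$ be associated with the matrix~$\bB\coloneqq\Ahom_n+3^{-h}$, which satisfies~$\pm\bR<\bB\leq3M$. If~$\S\leq3^m$ and the exceptional event of Lemma~\ref{l.conc} with~$T=1$ does not occur, then Proposition~\ref{p.contract} applies to~$\a(3^m\cdot)$. By~\eqref{e.crude} and~\eqref{e.bad}, the remaining event contributes at most~$2M3^{-h}$ to~$\E|\bA(\cu_m)|$. Taking expectations, we get
\[
P_j\cdot\Ahom_mP_j\leq\frac{1+tt_j}{t+t_j}+CM^23^{-\alpha h}\,.
\]
Put~$x\coloneqq\log t$ and~$D\coloneqq\log\det\bB=\sum_j\log t_j$, so that~$D/(2d)\leq x\leq D$. The fraction above is at least one, and at most~$\min\{t_j,\cosh x\}$. The basis~$(P_j)$ has determinant~$\pm1$, so Hadamard's inequality yields
\[
D_m\leq\sum_j\log(P_j\cdot\Ahom_mP_j)\leq\min\bigl\{D-x+\log\cosh x\,,\ 2d\log\cosh x\bigr\}+CM^23^{-\alpha h}\,.
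\]
To conclude, use~$x-\log\cosh x\geq c\min\{x,1\}$ and~$\log\cosh x\leq\frac12x^2$, together with the bound~$0\leq D-D_n\leq4dM3^{-h}$ given by~\eqref{e.start}.
\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem~\ref{t.conv}]
\emph{Step 1: decay of~$D_n$.} Let~$y_n\coloneqq4dD_n$ and~$k_1\coloneqq\lceil2k_0/(1-\beta)\rceil$. Under the conditions of Proposition~\ref{p.step}, we have
\begin{equation}\label{e.square}
y_{n+k_0h}\leq\max\{y_n^2,3^{-\alpha h/4}\}\,.
\end{equation}
Start at~$n=n_0+k_1h_0$ and take steps with~$h=h_0$. While~$y_n>\frac13$, each step lowers~$D_n$ by a fixed amount, by~\eqref{e.step}. In view of~\eqref{e.start}, we reach~$y_n\leq\frac13$ within~$C\log M$ steps. After~$\lceil\log_2h_0\rceil$ further steps, \eqref{e.square} brings us to a scale~$n_1$ with
\[
y_{n_1}\leq3^{-\alpha h_0/4}\qquad\text{and}\qquad n_1\leq n_0+Ch_0(\log M+\log h_0)\,.
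\]
From here on we double~$h$ at every step. We claim that
\[
y_{n_1+k_1h}\leq3^{-\alpha h/4}\qquad\text{for }h=h_0,2h_0,4h_0,\dots
\]
Indeed, given this for~$h$, we apply~\eqref{e.square} at~$n=n_1+k_1h$ with~$2h$ in place of~$h$. This is allowed because~$2k_0\leq(1-\beta)k_1$, and by monotonicity it gives the claim for~$2h$. With~$\kappa_0\coloneqq\alpha/(16k_1)$, we deduce that
\begin{equation}\label{e.decay}
D_n\leq3^{-\kappa_0n}\,,\qquad\forall n\geq n_*\coloneqq2(n_1+k_1h_0)\,.
\end{equation}
Since~$h_0\log h_0\leq C(\log^2M+\log K_\Psi\log\log K_\Psi)$, the ratio~$(\log L)/n_*$ is as large as we like if the constant in~\eqref{e.L} is large.

\smallskip
\emph{Step 2: the homogenized matrix.} The limit~$\Ahom\coloneqq\lim_n\Ahom_n$ dominates~$\pm\bR$ and has determinant one. Its numbers~$t_i$ thus all equal one, and~$\Ahom P_i=\sigma_i\bR P_i$. The~$P_i$ with~$\sigma_i=1$ span a~$d$-dimensional space on which the form~$e\cdot\g$ is positive definite. This space is the graph of a matrix~$\ahom$ with~$\shom>0$. The other~$P_i$ span its~$\bR$-orthogonal complement, which is the graph of~$-\ahom^t$. By~\eqref{e.eigen}, $\Ahom$ is the double of~$\ahom$.

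The eigenvalues of~$\Ahom^{-1}\Ahom_n$ are at least one and have product~$e^{D_n}$. So~\eqref{e.decay} implies
\begin{equation}\label{e.mean}
\Ahom_n\leq e^{D_n}\Ahom\leq\Ahom+4M3^{-\kappa_0n}\,,\qquad\forall n\geq n_*\,.
\end{equation}

\smallskip
\emph{Step 3: the random scale.} Let~$\kappa_1\coloneqq\frac14\min\{\mu/(d+3),\kappa_0(1-\beta)\}$. For integers~$k\geq0$ and~$l\geq\log_3L$, put
\[
m\coloneqq k+l\,,\quad h\coloneqq\lfloor\kappa_1l\rfloor\,,\quad n\coloneqq\bigl\lceil\beta m+\tfrac12(1-\beta)l\bigr\rceil\,,\quad T\coloneqq3^{\mu(k+1)}\,.
\]
Then~$(\nu-\gamma)(m-n)\geq\log_3T+\frac12\mu l-d$ and~$\kappa_0n\geq2h$. As~$l$ exceeds a large multiple of~$n_*$, Lemma~\ref{l.conc} applies, and~\eqref{e.mean} gives~$\Ahom_n\leq\Ahom+3^{-h}$. For fixed~$k$, the union over~$l$ of the exceptional events has probability at most
\[
\frac1{\Psi(T)}\sum_{l\geq\log_3L}3^{-\lfloor\kappa_1l\rfloor}\leq\frac1{\Psi(3^{\mu(k+1)})}\,.
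\]
Let~$\cN$ be the least~$k$ for which this union does not occur. Then~\eqref{e.conv} holds. The tail bound follows by taking~$k=\lfloor\log_3t\rfloor$.
\end{proof}

\section{Quantitative homogenization}\label{s.pde}

The first two subsections are deterministic, and concern fields that are close to the identity in the coarse-grained sense. Fix~$p\in[0,1)$. We say that~$\a$ has \emph{error at most~$\omega$} if
\begin{equation}\label{e.close}
\bA(Q)\leq1+\omega^2\ell(Q)^{-p}\qquad\text{for every triadic }Q\subseteq B_1\,.
\end{equation}
In that case, \eqref{e.varpm} with~$P=(e,-e)$ shows that
\begin{equation}\label{e.fluxQ}
\bigl|((\a-\Id)\nabla u)_Q\bigr|^2\leq2\omega^2\ell(Q)^{-p}(\nabla u\cdot\s\nabla u)_Q\,,\qquad\forall u\in\A(Q)\,.
\end{equation}
Let~$U\subseteq B_1$ be a Lipschitz domain and~$p<2s<1$. We apply Lemma~\ref{l.weak}, using~\eqref{e.basic} and~\eqref{e.fluxQ}. For bounded~$f$, $X\in\cC(U)$ and~$u\in\A(U)$, it gives
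\begin{align}
\Bigl|\int_Uf\cdot X\Bigr|&\leq C(1+\omega)\|f\|_{H^s(U)}\|\bA^{1/2}X\|_{L^2(U)}\,,\label{e.embed}\\
\|(\a-\Id)\nabla u\|_{H^{-s}(U)}&\leq C\omega\|\s^{1/2}\nabla u\|_{L^2(U)}\,.\label{e.flux}
\end{align}

\subsection{The Dirichlet problem}

\begin{proposition}\label{p.dir}
Assume~\eqref{e.close}, and let~$U$ and~$s$ be as above. For~$g\in W^{1,\infty}(U)\cap H^{1+s}(U)$, the solution~$u\in g+H^1_{\a,0}(U)$ of~\eqref{e.pde} is unique. If~$\bar u\in g+H_0^1(U)$ is harmonic, then
\begin{align*}
\|\s^{1/2}\nabla u\|_{L^2(U)}&\leq C(1+\omega)\|\nabla g\|_{H^s(U)}\,,\\
\|\nabla u-\nabla\bar u\|_{H^{-s}(U)}+\|\a\nabla u-\nabla\bar u\|_{H^{-s}(U)}&\leq C\omega(1+\omega)\|\nabla g\|_{H^s(U)}\,.
\end{align*}
\end{proposition}

\begin{proof}
Choose~$\varphi_j\in C_c^\infty(U)$ converging to~$v\coloneqq u-g$ in~$H^1_\a(U)$. By antisymmetry,
\[
\int_U\nabla\varphi_j\cdot\k\nabla v=\int_U\nabla\varphi_j\cdot\k\nabla(v-\varphi_j)\longrightarrow0\,.
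\]
Testing the equation with~$\varphi_j$ thus gives~$\int_U\nabla v\cdot(\s\nabla u+\k\nabla g)=0$ in the limit. We rearrange this and apply~\eqref{e.embed}:
\[
\int_U\nabla u\cdot\s\nabla u=\int_U\nabla g\cdot\a\nabla u\leq C(1+\omega)\|\nabla g\|_{H^s(U)}\|\s^{1/2}\nabla u\|_{L^2(U)}\,.
\]
This proves the energy bound, and with it uniqueness.

By~\eqref{e.embed} for the lifts, the sequence~$\nabla\varphi_j$ is Cauchy in~$H^{-s}(U)$. By~\eqref{e.JK}, $\varphi_j$ is then Cauchy in~$H_0^{1-s}(U)$. Hence~$u-\bar u\in H_0^{1-s}(U)$. Since~$-\Delta(u-\bar u)=\nabla\cdot(\a-\Id)\nabla u$, the second estimate follows from~\eqref{e.JK}, \eqref{e.flux} and the energy bound.
\end{proof}

\subsection{Large-scale regularity and correctors}

Write~$N_r(u)\coloneqq\|\s^{1/2}\nabla u\|_{\underline L^2(B_r)}$, and let~$|F|_r$ be the norm~\eqref{e.Hminus} with~$B_r$ in place of~$E_r$. An \emph{entire solution} is a solution of~\eqref{e.pde} in~$H^1_{\s,\rm loc}(\Rd)$.

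\begin{proposition}\label{p.reg}
Let~$\kappa,\X>0$. There are~$c,C$ depending only on~$(d,p,\kappa)$ such that the following holds. Suppose that~$\omega_0\leq c$ and that, for every~$r\geq\X$, the field~$\a(r\cdot)$ has error at most~$\omega(r)\coloneqq\omega_0(r/\X)^{-\kappa}$. Then there are entire solutions~$\psi_e$, linear in~$e\in\Rd$, with these properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For~$r\geq\X$, we have~$|\nabla\psi_e-e|_r+|\a\nabla\psi_e-e|_r\leq C\omega(r)|e|$. Up to a constant, $\psi_e$ is the only entire solution~$\psi$ with~$|\nabla\psi-e|_r\to0$ as~$r\to\infty$.
\item If~$R\geq\X$ and~$u\in\A(B_R)$, there is~$e$ with~$N_r(u)+\frac RrN_r(u-\psi_e)\leq CN_R(u)$ for all~$r\in[\X,R]$.
\item We have~$\|\psi_e\|_{\underline L^2(B_r)}=O(r)$. Every entire solution with~$\|u\|_{\underline L^2(B_r)}=o(r^2)$ equals some~$\psi_e$ up to a constant.
\end{enumerate}
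\end{proposition}

\begin{proof}
Fix~$s\coloneqq\frac14(1+p)$. By~\eqref{e.embed}, $|\nabla u|_r\leq CN_r(u)$ for~$r\geq\X$ and~$u\in\A(B_r)$.

\smallskip
\emph{Step 1: a Caccioppoli inequality.} For such~$r$ and~$u$, we claim that
\begin{equation}\label{e.cacc}
N_{r/2}(u)\leq C|\nabla u|_r\,.
\end{equation}
Rescale to~$r=1$. Given~$\frac12\leq a<b\leq1$, let~$\chi\in C_c^\infty(B_b)$ equal one on~$B_a$, with~$\|\chi\|_{C^2}\leq C(b-a)^{-2}$. By duality, $\|\rho_\tau*(\chi F)\|_{L^2}\leq C\tau^{-1}\|\chi\|_{C^1}|F|_b$. By~\eqref{e.embed}, $|\a\nabla u|_b\leq CN_b$. Lemma~\ref{l.divcurl} in~$B_b$ therefore gives
\[
N_a^2\leq C(b-a)^{-4}\bigl(\tau^{-2}|\nabla u|_1N_b+\tau^{(1-p)/2}N_b^2\bigr)\,.
\]
Let~$\tau^{(1-p)/2}$ be a small multiple of~$(b-a)^4$. Young's inequality yields~$N_a^2\leq\frac12N_b^2+C(b-a)^{-C}|\nabla u|_1^2$. Iterating along the radii~$1-\frac12\zeta^i$, with~$\zeta<1$ close to one, we obtain~\eqref{e.cacc}.

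\smallskip
\emph{Step 2: telescoping.} Let~$r_j\coloneqq2^j\X$ and~$\omega_j\coloneqq\omega(r_j)$, so that~$\sum_{j\geq0}\omega_j\leq C\omega_0$. Take~$u\in\A(B_{r_m})$ and write~$n_j\coloneqq N_{r_j}(u)$. For~$0\leq j\leq m$, we subtract from~$u$ the solution in~$H_0^{1-s}(B_{r_j})$ of~$-\Delta v=\nabla\cdot(\a-\Id)\nabla u$. The result is a harmonic function~$\bar u_j$, and by~\eqref{e.JK} and~\eqref{e.flux},
\begin{equation}\label{e.harm}
r_j^{-1}\|u-\bar u_j\|_{\underline L^2(B_{r_j})}+|\nabla u-\nabla\bar u_j|_{r_j}\leq C\omega_jn_j\,.
\end{equation}
Put~$f_j\coloneqq\nabla\bar u_j-\nabla\bar u_{j+1}$ for~$j<m$, and~$f_m\coloneqq\nabla\bar u_m$. Then~$|f_j|_{r_j}\leq C(\omega_jn_j+\omega_{j+1}n_{j+1})$ for~$j<m$, and~$|f_m|_{r_m}\leq Cn_m$. Since~$f_j$ is harmonic in~$B_{r_j}$, the mean value property gives
\[
|f_j(0)|\leq C|f_j|_{r_j}\qquad\text{and}\qquad|f_j-f_j(0)|_{r_k}\leq C2^{k-j}|f_j|_{r_j}\,,\quad\forall k\leq j\,.
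\]
We now use~$\nabla\bar u_k=\sum_{j=k}^mf_j$. The slopes~$e_k\coloneqq\nabla\bar u_k(0)$ satisfy
\begin{equation}\label{e.slopes}
|e_k|\leq Cn_m+C\sum_{j=k}^m\omega_jn_j\qquad\text{and}\qquad|e_k|\leq|e_0|+C\sum_{j=0}^k\omega_jn_j\,.
\end{equation}
By~\eqref{e.cacc}, we also have, for~$1\leq k\leq m$,
\begin{equation}\label{e.tele}
n_{k-1}\leq C|e_k|+C2^{k-m}n_m+C\sum_{j=k}^m2^{k-j}\omega_jn_j\,.
\end{equation}
Inserting the first bound of~\eqref{e.slopes} into~\eqref{e.tele} shows that~$S\coloneqq\max_jn_j$ satisfies~$S\leq Cn_m+C\omega_0S$. If~$e_0=0$, the second bound gives the same inequality for~$S\coloneqq\max_j2^{m-j}n_j$. For small~$\omega_0$ we conclude that, for~$0\leq j\leq m$,
\begin{equation}\label{e.lip}
n_j\leq Cn_m\,,\qquad\text{and}\qquad n_j\leq C2^{j-m}n_m\quad\text{if }e_0=0\,.
\end{equation}

\smallskip
\emph{Step 3: the correctors.} Let~$v_m$ be the solution in~$B_{r_m}$ with Dirichlet data~$e\cdot x$. Proposition~\ref{p.dir} gives~$N_{r_m}(v_m)\leq C|e|$ and~$|\nabla v_m-e|_{r_m}\leq C\omega_m|e|$. By~\eqref{e.cacc} and~\eqref{e.lip},
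\[
N_{r_k}(v_{m+1}-v_m)\leq C\omega_m|e|\,,\qquad\forall\,0\leq k<m\,.
\]
So~$\nabla v_m$ converges to the gradient of an entire solution~$\psi_e$, and~$N_{r_k}(\psi_e-v_{k+1})\leq C\omega_k|e|$. It follows that~$N_r(\psi_e)\leq C|e|$ for~$r\geq\X$. With~\eqref{e.flux}, we also obtain the estimate in~(i). If~$\psi$ is as in~(i), then~$N_r(\psi-\psi_e)\to0$ by~\eqref{e.cacc}, and~$\psi-\psi_e$ is constant by~\eqref{e.lip}.

\smallskip
\emph{Step 4: the proof of (ii) and (iii).} The slope~$e_0=e_0(u)$ is linear in~$u$ and depends only on its restriction to~$B_\X$. By~\eqref{e.harm} and~(i),
\[
|e_0(u)|\leq CN_\X(u)\qquad\text{and}\qquad|e_0(\psi_e)-e|\leq C\omega_0|e|\leq\tfrac12|e|\,.
\]
Hence there is~$e$ with~$e_0(u-\psi_e)=0$ and~$|e|\leq CN_\X(u)$. Let~$m$ be maximal with~$r_m\leq R$. Applying~\eqref{e.lip} to~$u$ and to~$u-\psi_e$ gives~(ii) for~$r\leq r_m$. For~$r>r_m$ we have~$r\geq R/2$, and~(ii) follows from~$|e|\leq CN_R(u)$.

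If~$u$ is entire with~$\|u\|_{\underline L^2(B_R)}=o(R^2)$, then~$N_R(u)=o(R)$ by~\eqref{e.cacc}. Since~$e$ does not depend on~$R$, we may let~$R\to\infty$ in~(ii) to get~$\nabla u=\nabla\psi_e$. Finally, \eqref{e.harm} and the interior gradient bound for~$\bar u_j$ show that~$\psi_e$ is within~$Cr_j|e|$ of a constant in~$\underline L^2(B_{r_j/2})$. Summing over~$j$ gives~$\|\psi_e\|_{\underline L^2(B_r)}=O(r)$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{t.B}]
Take~$\ahom$, $\kappa_1$ and~$\cN$ from Theorem~\ref{t.conv}, and define
\[
\X\coloneqq\tfrac12\max\{\S,3^\cN L\}\,.
\]
The bound~\eqref{e.tail} is immediate.

\smallskip
\emph{Step 1: a change of variables.} Let
\[
\tilde\a(y)\coloneqq\shom^{-1/2}(\a(\q y)-\khom)\shom^{-1/2}\qquad\text{and}\qquad\bT(e,\g)\coloneqq\bigl(\shom^{-1/2}e,\ \shom^{1/2}\g+\khom\shom^{-1/2}e\bigr)\,.
\]
Since~$\khom\nabla u$ is always divergence-free, $u\mapsto u(\q\,\cdot)$ identifies the function spaces and the solutions for~$\a$ with those for~$\tilde\a$. We have~$\bT^t\bR\bT=\bR$ and~$\bT^t\Ahom\bT=\Id$, and the double of~$\tilde\a$ is~$\bT^t\bA(\q\,\cdot)\bT$. Substituting~$X\mapsto\bT^{-1}X(r\q\,\cdot)$ in~\eqref{e.var} gives
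\begin{equation}\label{e.covariant}
\bA(Q;\tilde\a(r\cdot))=\bT^t\bA(r\q Q;\a)\bT\,.
\end{equation}
From~$\Ahom\leq2M$ we get~$1\leq\q\leq2M$, $|\bT|^2\leq2M$ and~$|\shom^{-1/2}\khom\shom^{-1/2}|\leq2M$.

\smallskip
\emph{Step 2: the error.} We claim that, for~$p\in(\gamma,1)$ and~$r\geq\X$, the field~$\tilde\a(r\cdot)$ satisfies~\eqref{e.close} with
\begin{equation}\label{e.omega}
\omega^2=C(d,p,\gamma)\,M^3\Bigl(\frac{Lr}\X\Bigr)^{-\kappa_1(p-\gamma)}.
\end{equation}
Let~$\cu_m$ be the smallest such cube containing~$E_r$. Then~$2r\leq3^m\leq12Mr$, so~\eqref{e.conv} applies, and~$3^{m-\cN}\geq Lr/\X$. Given a triadic~$Q\subseteq B_1$, partition~$V\coloneqq r\q Q$ into maximal triadic cubes of side at most~$3^{m-h}$. Those of side~$3^{m-i}$ with~$i>h$ lie within distance~$C3^{m-i}$ of~$\partial V$. As~$\q^{-1}$ is a contraction, the fraction of~$V$ which they fill is at most
\[
\min\bigl\{1,CM3^{-i}\ell(Q)^{-1}\bigr\}\leq CM3^{-pi}\ell(Q)^{-p}\,.
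\]
We use~\eqref{e.crude} on these cubes and~\eqref{e.conv} on the others. Subadditivity gives
\[
\bA(V)\leq\Ahom+2\cdot3^{-h}+CM^2\ell(Q)^{-p}\sum_{i>h}3^{-(p-\gamma)i}\,.
\]
By~\eqref{e.covariant}, this proves the claim.

\smallskip
\emph{Step 3: the conclusion.} Let~$\kappa\coloneqq\frac14\kappa_1(1-\gamma)$. We apply Proposition~\ref{p.dir} to~$\tilde\a(\ep^{-1}\cdot)$ in~$\q^{-1}U$, with~$p=s+\frac\gamma2$. We apply Proposition~\ref{p.reg} to~$\tilde\a$ with~$p=\frac12(1+\gamma)$; its smallness condition follows from~\eqref{e.omega} if the constant in~\eqref{e.L} is large. The correctors are defined by~$e\cdot x+\phi_e(x)\coloneqq\psi_{\q e}(\q^{-1}x)$. The Liouville property and~\eqref{e.reg} are then parts~(iii) and~(ii) of Proposition~\ref{p.reg}.

In~\eqref{e.dir} and~\eqref{e.corr}, returning to the original variables and restoring~$\khom$ in the flux costs a factor~$M^{C(d)}$. This factor and the power of~$M$ in~\eqref{e.omega} are absorbed by~$L$. Indeed, we may assume~$\kappa_1\log L\geq\log^2M$, and then
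\[
M^kL^{-\kappa_1x}\leq\exp\bigl(k^2/(4x)\bigr)\,,\qquad\forall k,x>0\,.
\]
Finally, the condition which characterizes~$\nabla\psi_e$ in Proposition~\ref{p.reg}(i) is invariant under translations. Therefore~$\nabla\phi_e$ is~$\Zd$--stationary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.A}]
The condition~\eqref{e.UE} says that the diagonal blocks of~$\bA(x)$ are at most~$\Lambda$ and~$\lambda^{-1}$. By~\eqref{e.basic}, assumption~\ref{P2} holds with~$\gamma=0$, $\S=0$ and~$\Pi=\Lambda/\lambda$. Hoeffding's inequality, applied to~$3^d$ families of nonadjacent cubes, gives~\ref{P3} with~$\beta=0$, $\nu=\frac d2$ and~$\Psi(t)=\max\{1,c\,e^{ct^2}\}$. Theorem~\ref{t.B} and the definition of~$\X$ now give the tail bound and the Lipschitz estimate.

For the Dirichlet problem, we pass to the field~$\tilde\a(r\cdot)$ in~$B_1$, keeping the names of all the functions. Since~$\lambda\leq1\leq\Lambda$, this and the normalization in Section~\ref{s.rg} cost a factor~$CM^C$. The new field satisfies~$|\a|+|\s^{-1}|\leq CM^C$, so that~$\|\nabla u\|_{L^2}\leq CM^C(\|\nabla g\|_{L^2}+\|f\|_{L^2})$. It also satisfies~\eqref{e.close} with~$p=\frac12$ and with~$\omega\leq1$ given by~\eqref{e.omega}.

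In a triadic cube~$Q\subseteq B_1$, the element~$v\in\A(Q)$ with the boundary values of~$u$ satisfies~$\|\nabla(u-v)\|_{L^2(Q)}\leq CM^C\ell(Q)\|f\|_{L^2(Q)}$. Let~$F\coloneqq(\a-\Id)\nabla u$ and~$w\coloneqq CM^C(|\nabla u|^2+f^2)$. Applying~\eqref{e.fluxQ} to~$v$, we get
\[
|(F)_Q|^2\leq\bigl(\omega^2\ell(Q)^{-p}+\ell(Q)^2\bigr)(w)_Q\,.
\]
This implies~$|(F)_Q|^2\leq6\omega\ell(Q)^{-p}(w)_Q$, directly if~$\ell(Q)\leq\omega$, and otherwise by averaging over subcubes with side in~$(\frac\omega3,\omega]$. Since~$-\Delta(u-\bar u)=\nabla\cdot F$, Lemma~\ref{l.weak} and~\eqref{e.JK} yield
\[
\|u-\bar u\|_{L^2(B_1)}\leq CM^C\omega^{1/2}\bigl(\|\nabla g\|_{L^2(B_1)}+\|f\|_{L^2(B_1)}\bigr)\,.
\]
By~\eqref{e.omega}, it remains only to enlarge the constant in~\eqref{e.L}, depending on~$\delta$.
\end{proof}

\appendix
\section{Examples concerning the form of the statement}\label{s.examples}

We justify the three corrections listed after Theorem~\ref{t.B}. Nothing in this appendix is used in the proof. We take~$d=2$ throughout, and refer to~\cite{JKO} for the standard facts about periodic homogenization, laminates and~$G$-convergence.

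\subsection{The dependence on the mixing constant}

Let~$\m_1(t)\coloneqq\diag(t^{-1},t)$ and~$\m_2(t)\coloneqq\diag(t,t^{-1})$. A laminate of these two matrices in the direction~$x_i$, in equal proportions, homogenizes to~$\m_i(\frac12(t+t^{-1}))$. Iterated laminates thus follow the recursion of Proposition~\ref{p.contract} exactly. The point of the next example is that~\ref{P3} allows each lamination to last about~$\log K_\Psi$ scales.

\begin{proposition}
Let~$\gamma=\beta=0$, $\nu=\frac14$, $\S=0$ and~$\Pi=4$. Then Theorem~\ref{t.B} is false with~$L=K_\Psi^C$, whatever the constants~$C$ and~$\kappa$.
\end{proposition}

\begin{proof}
Let~$\xi:\R\to\{1,2\}$ equal~$1$ exactly on the union of the unit intervals centered at the points of a Poisson process of intensity~$\log2$. This process has unit range of dependence, and~$\xi(0)$ is uniformly distributed. In an interval of length~$x$ it has at most~$C(1+x)$ jumps, and the probability that it has any is at most~$Cx$.

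Fix~$J\in\N$ and a large~$K$. Let~$\xi_{j,i}$, for~$0\leq j\leq J$ and~$i\in\{1,2\}$, be independent copies of~$\xi$. We define labels, from the top down, by
\[
\iota_{J+1}\coloneqq1\,,\qquad\iota_j(x)\coloneqq\xi_{j,i}(K^{-j}x_i)\quad\text{where }i=\iota_{j+1}(x)\,.
\]
The field~$\a_J\coloneqq\m_{\iota_0}(2)$ satisfies~\ref{P1} and~\ref{P2}.

\smallskip
\emph{Step 1: assumption~\ref{P3} holds with~$K_\Psi\leq CJK$.} Let~$S$ be the average in~\ref{P3}, and put~$N\coloneqq3^{m-n}$. Let~$j\leq J$ be maximal with~$K^j\leq3^nN^{1/2}$, and let~$\mathcal G$ be generated by the levels above~$j$. Given~$\mathcal G$, the variables~$X_z$ are independent along any family of cubes whose projections on each axis are separated by~$3^nN^{1/2}$. Now~$S$ is a convex combination of averages over such families, each with at least~$cN^{1/2}$ members: take the cyclic shifts of a sparse diagonal. By Hoeffding's lemma and Jensen's inequality,
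\[
\P\bigl[|S-\E[S\,|\,\mathcal G]|\geq tN^{-1/4}\bigr]\leq2e^{-ct^2}\,.
\]

If~$j=J$, then~$\E[S\,|\,\mathcal G]=0$. Otherwise, $\zeta\coloneqq3^nK^{-j}\leq KN^{-1/2}$. The label~$\iota_{j+1}$ is constant on all but a fraction~$CJ\zeta$ of the cubes. On a cube where it is constant, $\iota_j$ is a uniformly distributed constant, outside an event of conditional probability~$C\zeta$. There, $\E[X_z\,|\,\mathcal G]$ is within~$C\zeta$ of a deterministic number. So~$\E[S\,|\,\mathcal G]$ is within~$CJ\zeta$ of a constant, and hence of its mean, which is zero. This proves~\ref{P3} with~$\Psi(t)=\exp((t/(CJK)-1)_+)$.

\smallskip
\emph{Step 2: the limit~$K\to\infty$.} Let~$t_0\coloneqq2$ and~$t_{j+1}\coloneqq\frac12(t_j+t_j^{-1})>1$. We claim that~$\a_J(K^J\cdot)$ $G$-converges in probability to the laminate~$\m_{\xi_{J,1}(x_1)}(t_J)$. This is trivial for~$J=0$. Assume it for~$J$. The limiting laminate homogenizes to~$\m_1(t_{J+1})$; call the double of this matrix~$\bB$. Fix a cube~$Q$ and let~$\bA_K\coloneqq\bA(Q;\a_J(K^{J+1}\cdot))$. Convergence of energies, subadditivity and~\eqref{e.linalg} give
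\[
\E[\bA_K]\leq\bB+o(1)\qquad\text{and}\qquad\E[\bA_K^{-1}]\leq\bB^{-1}+o(1)\,.
\]
The function~$\bA\mapsto\tr(\bB^{-1}\bA+\bB\bA^{-1})$ has a strict minimum at~$\bB$, so~$\bA_K\to\bB$ in probability. As~$Q$ is arbitrary, $\a_J(K^{J+1}\cdot)$ $G$-converges in probability to~$\m_1(t_{J+1})$. With top label~$2$, the limit is~$\m_2(t_{J+1})$. The locality of~$G$-convergence now gives the claim for~$J+1$.

\smallskip
\emph{Step 3: the contradiction.} Suppose the theorem held with~$L=K_\Psi^C$, and fix~$J>C+10$. By Step~1 and~\eqref{e.tail} with~$t=K^8$, we would have~$\P[\X\leq K^{J-1}]\to1$. Apply~\eqref{e.dir} with~$\ep=K^{-J}$, $U=B_1$ and~$g=x_1$. It would follow that~$x_1$ is almost surely a solution in~$B_1$ for the laminate of Step~2. This fails whenever~$\xi_{J,1}$ jumps in~$(-1,1)$, because~$t_J>1$.
\end{proof}

\subsection{The regularity exponent in the Dirichlet estimate}

Let~$\a=\diag(1/b(x_1),1)$ with~$b\geq1$ periodic and deterministic, and let~$g=x_1$. Suppose first that~$b$ is smooth and nonconstant. Then~$\nabla u-\nabla\bar u-\nabla\phi_{e_1}(\cdot/\ep)\to0$ in~$L^2$. Testing with a cutoff of~$\nabla\phi_{e_1}(\cdot/\ep)$ gives~$\|\nabla u-\nabla\bar u\|_{H^{-s}}\geq c\ep^s$. So the exponent in~\eqref{e.dir} must tend to zero with~$s$ when~$\gamma=0$.

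Now let~$\gamma>0$. There is an integrable~$b$ with~$(b)_I\leq C|I|^{-\gamma}$ and~$b\notin H^{-\gamma/2}(I)$ for every interval~$I$ of length at most one. To construct it, add to~$1$ a summable series of dense translates of ever finer mollifications of a periodic Cantor measure of dimension~$1-\gamma$. By~\eqref{e.basic}, assumption~\ref{P2} holds. Take~$U=(0,\frac12)^2$ and~$v(x_1)\coloneqq\int u(x_1,x_2)\sin(2\pi x_2)\,dx_2$. The equation shows that~$v'/b(\cdot/\ep)$ is~$C^1$, and the boundary values show that it is not identically zero. Hence~$v'\notin H^{-\gamma/2}_{\rm loc}$, and the left side of~\eqref{e.dir} is infinite for~$s\leq\frac\gamma2$.

\subsection{Well-posedness}

Let~$\gamma\in(0,1)$. Let~$a$ be a periodic weight which is comparable to one away from~$\Z^2$, and which near the origin equals~$|x|^{-\gamma}$ where~$x_1x_2>0$ and~$|x|^\gamma$ where~$x_1x_2<0$. By an example of Zhikov~\cite{Zh}, some compactly supported function of finite energy cannot be approximated in energy by smooth functions. Subtract from its gradient the projection onto the closure of~$\nabla C_c^\infty(\R^2)$. This gives~$\nabla u\neq0$ with~$\int_{\R^2}a|\nabla u|^2<\infty$ and~$\nabla\cdot a\nabla u=0$.

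Let~$\mathbf r$ be the rotation by a right angle. Then~$(1+a\mathbf r)\nabla u$ is the gradient of a function~$v$, which solves~\eqref{e.pde} for
\[
\a\coloneqq(a+\mathbf r)(1+a\mathbf r)^{-1}=\frac{2a}{1+a^2}+\frac{1-a^2}{1+a^2}\,\mathbf r\,.
\]
This field satisfies~\eqref{e.qual} and~\ref{P1}--\ref{P3}. Its symmetric part is comparable to the~$A_2$ weight~$\dist(x,\Z^2)^\gamma$, for which smooth functions are dense, so~$v\in H^1_{\s,\rm loc}(\R^2)$. Since~$v$ has finite total energy, $\fint_{B_r}|\nabla v|\leq C/r$ for~$r\geq1$. The Sobolev inequality then gives~$\|v\|_{\underline L^2(B_r)}=O(\log r)$. A nonconstant solution with this growth is incompatible with the statement about correctors in Theorem~\ref{t.B}. Thus~\eqref{e.W} cannot be omitted.

\end{document}
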